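# Zero-sum switching games: existence, a sharp uniqueness criterion, and the value

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the system of BSDEs with bilateral interconnected obstacles that Hu and Tang attached to the zero-sum switching game. They proved existence for constant costs and bounded generators, and left uniqueness open. We show that uniqueness can fail under their hypotheses, and give a necessary and sufficient condition on constant costs for it to hold. We prove existence for non-Markovian, merely continuous costs and Lipschitz generators. We identify the lower and upper values of the game with the minimal and maximal solutions. As a corollary, the min-max and max-min Isaacs systems of Djehiche, Hamadène and Morlais have the same solution without any smoothness of the costs.

## 1. The problem and the results

### 1.1 Setting

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, with its augmented filtration. Let $\mathcal S^2$ be the space of continuous adapted processes with square-integrable supremum. Let $\mathcal H^2$ be the space of predictable, $dt\otimes dP$-square-integrable processes.

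Let $I,J$ be finite sets with at least two elements each. The elements of $\Gamma=I\times J$ are called *modes*, and $\mathbb R^\Gamma$ carries the maximum norm. Player 1, the maximizer, pays $g_{ik}(t)$ to switch from $i$ to $k$. Player 2 pays $h_{jl}(t)$ to switch from $j$ to $l$. Put
$$
L^{ij}(t,y)=\max_{k\ne i}\big(y^{kj}-g_{ik}(t)\big),\qquad U^{ij}(t,y)=\min_{l\ne j}\big(y^{il}+h_{jl}(t)\big),
$$
and $Q_t=\{y: L^a(t,y)\le y^a\le U^a(t,y)\text{ for all }a\in\Gamma\}$. The system is
$$
\begin{cases}
dY^a_t=-f^a(t,Y_t,Z^a_t)\,dt-dK^{a,+}_t+dK^{a,-}_t+Z^a_t\,dW_t,\qquad Y_T=\xi,\quad Y_t\in Q_t,\\[1mm]
\int_0^T\big(Y^a_t-L^a(t,Y_t)\big)\,dK^{a,+}_t=\int_0^T\big(U^a(t,Y_t)-Y^a_t\big)\,dK^{a,-}_t=0,\qquad a\in\Gamma .
\end{cases}\tag{R}
$$
A *solution* has $Y\in\mathcal S^2$, $Z$ predictable with $\int_0^T|Z|^2dt<\infty$ a.s., and $K^{a,\pm}$ continuous, adapted, increasing and null at $0$. We always cancel the common part of $dK^{a,+}$ and $dK^{a,-}$, making them mutually singular. Then $Y$ determines $(Z,K^\pm)$.

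We assume throughout:

* **(A1)** Each $f^a(t,y,z)$ is progressively measurable and $\kappa$-Lipschitz in $(y,z)\in\mathbb R^\Gamma\times\mathbb R^d$, and $F^0=|f(\cdot,0,0)|\in\mathcal H^2$.
* **(A2)** The costs are nonnegative elements of $\mathcal S^2$, with $g_{ii}=h_{jj}=0$. Almost surely, at every time, every cycle of switches by a single player has positive total cost.
* **(A3)** $\xi\in L^2(\mathcal F_T)$ and $\xi\in Q_T$.

We call $f$ *quasi-monotone* if $f^a$ is nondecreasing in $y^b$ for all $b\neq a$.

Make $\Gamma$ a directed graph with *1-edges* $ij\to kj$ ($k\ne i$) and *2-edges* $ij\to il$ ($l\ne j$). Their *slacks* at $(t,y)$ are
$$
s(ij\to kj)=y^{ij}-y^{kj}+g_{ik}(t),\qquad s(ij\to il)=y^{il}-y^{ij}+h_{jl}(t).
$$
Thus $y\in Q_t$ exactly when all slacks are nonnegative. An edge is *tight* if its slack is zero. Around a cycle of tight edges, the two players pay the same total. The classical **no-free-loop condition (NFL)** requires these totals to differ on every simple cycle, at all times.

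**Definition.** A *trap* at time $t$ is a pair $(y,A)$, with $y\in Q_t$ and $\emptyset\neq A\subset\Gamma$, such that:

1. every mode in $A$ has a tight outgoing edge;
2. no tight edge has exactly one endpoint in $A$.

A trap contains a tight cycle, so (NFL) excludes traps. The converse is false (Section 5).

### 1.2 Previous results

* **Hu and Tang [HT]** proved existence for (R) with a bounded generator $f^a(t,y^a,z)$ and constant positive costs satisfying strict triangle inequalities. They formulated the associated game and stated uniqueness as an open problem.
* **Djehiche, Hamadène and Morlais [DHM]** treated the Markovian case under (NFL). They solved the min-max and max-min PDE systems and left open whether the two solutions coincide. They did not solve (R), noting that neither Mokobodzki's condition nor strict separation of the obstacles is available.
* **Djehiche, Hamadène, Morlais and Zhao [DHMZ]** proved this coincidence, and existence and uniqueness for the Markovian version of (R), under (NFL) and further assumptions. One player's costs are $C^{1,2}$ and satisfy the strict triangle inequality, and $f$ is quasi-monotone and bounded in $(y,z)$.
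* **Hamadène, Martyr and Moriarty [HMM]** gave a verification theorem under (NFL) and strict triangle inequalities, for $f$ independent of $(y,z)$. It assumes that a square-integrable solution exists.

Earlier PDE work includes [IK, TH]. A different model, in which the players share one cyclic mode variable, is studied in [HM] and is not treated here.

### 1.3 New results

**Theorem 1 (existence).** *Assume one of the following.*

* **(S1)** *Almost surely, for all $t$, no $y\in Q_t$ has a tight cycle. This holds under (NFL).*
* **(S2)** *The costs of one player satisfy the strict triangle inequality at all times, say $g_{ik'}<g_{ik}+g_{kk'}$ for distinct $i,k,k'$.*
* **(S3)** *The costs of one player are semimartingales.*

*Then (R) has a solution. If $f$ is quasi-monotone, it has a minimal solution $\underline Y$ and a maximal solution $\overline Y$.*

*If one player's costs are semimartingales whose martingale parts and drift variations are square integrable, then every solution has $Z\in\mathcal H^2$ and $K^\pm_T\in L^2$.*

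**Theorem 2 (uniqueness).** *The system (R) has at most one solution in each of these cases:*

* *(a) almost surely, there is no trap at any time;*
* *(b) all costs are Itô processes and, almost surely, there is no trap at Lebesgue-a.e. time.*

*Conversely, if the costs are constant and admit a trap, there are constant $f$ and $\xi$ for which (R) has a continuum of solutions.*

So for constant costs, **(R) is uniquely solvable for all data if and only if there is no trap**. This settles the question of [HT].

For the game, assume as in [HT] that $f^a=f^a(t,y^a,z)$. Assume also that both families of costs satisfy the non-strict triangle inequality. Fix an initial mode $(i,j)$.

A *control* of player 1 is an adapted left-continuous $I$-valued process $u$ with $u_0=i$ and a.s. finitely many switches. Its cost $G_t=\sum_{s<t}g_{u_su_{s+}}(s)$ must satisfy $G_T\in L^2$. Controls $v$ of player 2, with cost $H$, are defined likewise. Write $a_t=(u_t,v_t)$. The payoff $\Pi(u,v)$ is the time-$0$ value of the BSDE with terminal value $\xi^{a_T}-G_T+H_T$ and generator
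$$
\varphi^{u,v}(t,x,z)=f^{a_t}(t,x+G_t-H_t,z).
$$
If $f$ does not depend on $(y,z)$, this is $E[\xi^{a_T}+\int_0^Tf^{a_t}dt-G_T+H_T]$.

A *strategy* maps the opponent's controls to one's own, so that controls agreeing a.s. on $[0,t]$ have images agreeing a.s. on $[0,t]$. We write $\alpha$ for strategies of player 1 and $\beta$ for those of player 2. A *grid strategy* uses a deterministic partition $0=t_0<\dots<t_N=T$. It chooses its position on $(t_r,t_{r+1}]$ as an $\mathcal F_{t_r}$-measurable function of $a_{t_r}$.

**Theorem 3 (the game).** *Under (S1), (S2) or (S3),*
$$
\underline Y^{ij}_0=\inf_\beta\sup_u\Pi(u,\beta(u))=\sup_{\alpha\ \mathrm{grid}}\inf_v\Pi(\alpha(v),v),
$$
$$
\overline Y^{ij}_0=\sup_\alpha\inf_v\Pi(\alpha(v),v)=\inf_{\beta\ \mathrm{grid}}\sup_u\Pi(u,\beta(u)).
$$
*Hence the game has a value in cases (a) and (b) of Theorem 2. For constant costs, it has a value for all data and initial modes if and only if there is no trap.*

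**Corollary 4.** *Assume the hypotheses of [DHM], listed as (H0)–(H4) in [DHMZ]: a Lipschitz diffusion, continuous data of polynomial growth, a Lipschitz quasi-monotone generator, terminal data in $Q_T$, and nonnegative costs with (NFL). Then the viscosity solutions of the min-max and max-min systems coincide.*

### 1.4 Method

We use the idea of Hamadène and Wang [HW], which builds on Hamadène and Hassani [HH]. One first constructs, by penalization, a process that solves the equation only *locally*. One then pastes the pieces along a sequence of stopping times that reaches $T$ in finitely many steps. Mokobodzki's condition is obtained locally instead of being assumed.

In [HW] the pasting relies on complete separation of the barriers, but here $L^a$ and $U^a$ can touch. Our substitute is that $Y^{kj}+Y^{il}-Y^{kl}$ always lies between $Y^{kj}-g_{ik}$ and $Y^{il}+h_{jl}$. On suitable random intervals, the modes can be ordered so that this produces a semimartingale between the barriers, one mode at a time.

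The penalization schemes are those of [HT, DHM]. Following tight edges from a maximizing mode is a device from the PDE comparison arguments of [IK].

## 2. Tools

Replacing $y$ by $-y$ and exchanging the players preserves the problem. We refer to this as *symmetry*.

### 2.1 Scalar facts

Let $\varphi(t,x,z)$ be a Lipschitz generator with $\varphi(\cdot,0,0)\in\mathcal H^2$, and let $\sigma\le\tau$ be stopping times. A *$\varphi$-supersolution on $[\sigma,\tau]$* is a càdlàg adapted process $X$, with square-integrable supremum, such that
$$
dX=-\varphi(t,X,Z)\,dt-dK+Z\,dW\quad\text{on }[\sigma,\tau].
$$
Here $\int|Z|^2dt<\infty$ a.s., and the *increasing part* $K$ is adapted and increasing, with $K_\sigma=0$. For a *subsolution*, replace $-dK$ by $+dK$. Supersolutions have no upward jumps and subsolutions have no downward jumps.

We use the following standard facts and their mirror images. "Dominated" means bounded, uniformly in time, by one square-integrable random variable.

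* **(T1)** A supersolution satisfies
$$E\Big[\int_\sigma^\tau|Z|^2dt+K_\tau^2\Big]\le C\,E\Big[\sup|X|^2+\int_0^T|\varphi(t,0,0)|^2dt\Big],$$
where $C$ depends only on $T$ and the Lipschitz constant. This follows from Itô's formula for $X^2$ and localization; see [P].
* **(T2)** A subsolution lying below a supersolution at $\tau$ lies below it on $[\sigma,\tau]$. BSDE solutions are Lipschitz in $L^2$ with respect to the terminal value and perturbations of the generator [EPQ, P].
* **(T3)** (i) A dominated increasing limit of continuous $\varphi$-supersolutions is a càdlàg $\varphi$-supersolution. (ii) If a dominated pointwise limit of $\varphi$-supersolutions is càdlàg, it is a $\varphi$-supersolution. Part (i) is Peng's monotonic limit theorem. Part (ii) follows from his nonlinear Doob–Meyer theorem, since the $\varphi$-supermartingale property passes to the limit by (T2). See [P].
* **(T4)** If $R\ge0$ is a continuous semimartingale, then $\int 1_{\{R=0\}}dR$ is increasing, by Tanaka's formula. Consequently, let $X$ be the maximum of finitely many continuous semimartingales $X^a$, attained at a predictable index $\iota$. Then $dX-\sum_a1_{\{\iota=a\}}dX^a$ is a nonnegative measure.
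* **(T5)** Let $L\le U$ be in $\mathcal S^2$. Suppose some continuous semimartingale, with square-integrable martingale part and drift variation, lies between them (Mokobodzki's condition). Then the scalar doubly reflected BSDE with generator $\varphi$, barriers $L,U$ and terminal value in $[L_T,U_T]$ has a continuous solution. See [PX] and [DQS, Theorem 4.1].

Statements on $[0,T]$ transfer to $[\sigma,\tau]$. Replace each process $X$ by $E[X_\sigma\mid\mathcal F_t]$ before $\sigma$, freeze it after $\tau$, and multiply the generator by $1_{(\sigma,\tau]}$.

For continuous adapted $R$, say that $X$ is a supersolution *on $\{R>0\}$* if it is one on every $[\sigma,\tau]$ such that, on the event $\{\sigma<\tau\}$, $R>0$ throughout $[\sigma,\tau]$.

**Lemma 5.** *Let $X^n\to X$ and $R^n\to R$ uniformly in time a.s., all these processes being continuous and adapted, with $(X^n)$ dominated. Suppose $\sup_z|\varphi_n(t,z)-\varphi(t,z)|$ is dominated and tends to $0$ uniformly in time a.s. If $X^n$ is a $\varphi_n$-supersolution on $\{R^n>0\}$, then $X$ is a $\varphi$-supersolution on $\{R>0\}$.*

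*Proof.* Take $[\sigma,\tau]$ as in the definition. Put $\tau_n=\inf\{t\ge\sigma:R^n_t\le R_t/2\}\wedge\tau$ and $\theta_r=\inf_{n\ge r}\tau_n$. For $n\ge r$, the process $X^n+\int_\sigma^\cdot(\varphi_n-\varphi)(t,Z^n_t)\,dt$ is a $\varphi$-supersolution on $[\sigma,\theta_r]$. By (T3)(ii), so is $X$. The decompositions are consistent in $r$, and a.s. $\theta_r=\tau$ for large $r$. ∎

**Lemma 6.** *Let $L\le X\le U$ be in $\mathcal S^2$ and let $\varphi=\varphi(t,z)$. Suppose that, within $[\sigma,\tau]$, $X$ is a supersolution on $\{X<U\}$ and a subsolution on $\{X>L\}$. Suppose also that a continuous semimartingale $S$ satisfies $L\le S\le U$ on $[\sigma,\tau]$. Then $X$ solves the doubly reflected BSDE with data $(\varphi,L,U)$ on $[\sigma,\tau]$. In particular, it is a semimartingale there.*

*Proof.* Stop when the martingale part or drift variation of $S$, counted from $\sigma$, reaches a given level. Almost surely, this time equals $\tau$ for all large levels. We may therefore assume that (T5) gives a solution $X'$ with $X'_\tau=X_\tau$.

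Take a stopping time $\rho\in[\sigma,\tau]$ and $\varepsilon>0$, and put $\theta=\inf\{t\ge\rho:X_t\le X'_t+\varepsilon\}\le\tau$. On $\{\rho<\theta\}$ we have $X>L$ and $X'<U$ throughout $[\rho,\theta]$. So $X$ is a subsolution and $X'+\varepsilon$ a supersolution on $[\rho,\theta]$, and (T2) gives $X_\rho\le X'_\rho+\varepsilon$. Hence $X\le X'$. The reverse inequality is proved in the same way. ∎

### 2.2 Geometry of the constraints

Define the violations $\lambda^a(t,y)=(L^a(t,y)-y^a)^+$ and $\mu^a(t,y)=(y^a-U^a(t,y))^+$. Both are at most $2|y|$.

Let $\hat h_{jl}$ be the least $h$-cost of a path from $j$ to $l$, with $\hat h_{jj}=0$. It is continuous and satisfies the triangle inequality. By (A2), $\hat h_{jl}+\hat h_{lj}>0$ for $j\ne l$. Define $\hat g$ likewise.

**Lemma 7.** *At any fixed time the following hold.*

*(a) No cycle consisting of edges of one player is tight.*

*(b) $s(ij\to kj)+s(ij\to il)=s(il\to kl)+s(kj\to kl)$. Moreover, for $y\in Q_t$,*
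$$y^{kj}-g_{ik}\le y^{kj}+y^{il}-y^{kl}\le y^{il}+h_{jl}.$$

*(c) If $\mu(y)=0$, then $y^{ij}=\min_{l\in J}(y^{il}+\hat h_{jl})$ and*
$$\lambda^{ij}(y)\le\lambda^{il}(y)+\big(y^{il}+\hat h_{jl}-y^{ij}\big).$$

*(d) If $a$ maximizes $y^a-y'^a$, then $\lambda^a(y)\le\lambda^a(y')$ and $\mu^a(y)\ge\mu^a(y')$.*

*Proof.* For (a), the slacks around such a cycle sum to its cost. Parts (b) and (d) are immediate from the definitions. For (c), summing slacks along a path gives $y^{kj}\le y^{kl}+\hat h_{jl}$ for all $k,j,l$. This proves the first claim, and also
$$y^{kj}-g_{ik}-y^{ij}\le(y^{kl}-g_{ik}-y^{il})+(y^{il}+\hat h_{jl}-y^{ij}),$$
where the last bracket is nonnegative. ∎

### 2.3 Comparison at a maximizing mode

Say that $Y\in\mathcal S^2$ has *dynamics* $(f,V)$ if $dY^a=-f^a(t,Y,Z^a)\,dt-dV^a+Z^a\,dW$, with $V$ continuous, adapted and of finite variation.

**Lemma 8.** *Let $Y,Y'$ have dynamics $(f,V)$ and $(f',V')$, with $Y_T=Y'_T$. Put $D=\max_a(Y^a-Y'^a)$. Suppose the maximum is attained at a predictable index $\iota$ such that $\sum_a1_{\{\iota=a\}}(dV^a-dV'^a)\le0$.*

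*(i) If $f=f'$ is quasi-monotone, then $Y\le Y'$.*

*(ii) If $\gamma_t=\max_a\sup_z|f^a(t,Y_t,z)-f'^a(t,Y'_t,z)|$ is in $\mathcal H^2$, then $E(D_t^+)^2\le C\int_t^TE\gamma_s^2\,ds$, with $C=C(\kappa,T)$.*

*Proof.* By (T4), $dD$ is the sum of a nonnegative measure and
$$-\big(f^\iota(t,Y,Z^\iota)-f'^\iota(t,Y',Z'^\iota)\big)dt+(Z^\iota-Z'^\iota)\,dW.$$
In case (ii), $D$ is therefore a subsolution for the generator $\gamma_t+\kappa|z|$, and (T2) gives the bound.

In case (i), $Y\le Y'+D\mathbf 1$ with equality in coordinate $\iota$. Hence $f^\iota(t,Y,z)\le f^\iota(t,Y',z)+\kappa|D|$. So $D$ is a subsolution for $\kappa(|x|+|z|)$, and $D\le0$. ∎

## 3. Local solutions

A *local solution* is a process $Y\in\mathcal S^2$ with $Y_T=\xi$ and $Y_t\in Q_t$, having the following property. For each $a$, and the generator $f^a(t,Y_t,z)$, the component $Y^a$ is a supersolution on $\{Y^a<U^a(\cdot,Y)\}$ and a subsolution on $\{Y^a>L^a(\cdot,Y)\}$.

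**Proposition 9.** *Under (A1)–(A3), a local solution exists. If $f$ is quasi-monotone, there is a local solution $\underline Y$ lying below every solution of (R).*

*Proof.* In Steps 1–5, $f$ is quasi-monotone.

**Step 1: penalization.** Let $Y^{n,m}$ solve the Lipschitz BSDE system with terminal value $\xi$ and generators $f^a+n\lambda^a-m\mu^a$. By Lemmas 7(d) and 8(i), it increases in $n$ and decreases in $m$.

At a largest coordinate of $y$ we have $\lambda^a(y)=0$. By (T4) and quasi-monotonicity, $\max_aY^{n,m,a}$ is thus a subsolution for $F^0+\kappa(|x|+|z|)$. By symmetry, so is $-\min_aY^{n,m,a}$. Hence $|Y^{n,m}|\le B$ for some $B\in\mathcal S^2$ independent of $n,m$. Put
$$\psi(t,z)=F^0_t+\kappa B_t+\kappa|z|.$$
Then $|f^a(t,y,z)|\le\psi(t,z)$ whenever $|y|\le B_t$.

**Step 2: approximating a coordinate by a minimum that avoids the upper barrier.** Fix $(i,j)$ and $\varepsilon\in(0,1)$. Put $\varepsilon'=\varepsilon(1+\sup_{t,l,l'}h_{ll'}(t))$ and
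$$c_l(t)=(1-\varepsilon)\hat h_{jl}(t)+\frac{\varepsilon}{|J|}\sum_{p\in J}\hat h_{pl}(t).$$
For $l\ne l'$ we have $\hat h_{pl}-\hat h_{pl'}\le\hat h_{l'l}$, strictly when $p=l$. Therefore $c_l-c_{l'}<h_{l'l}$ at all times.

Let $\sigma_0=0$. Let $\sigma_{r+1}$ be the first time $t\ge\sigma_r$, capped at $T$, at which either
$$\max_l|c_l(t)-c_l(\sigma_r)|\ge\varepsilon\qquad\text{or}\qquad c_l(\sigma_r)-c_{l'}(\sigma_r)\ge h_{l'l}(t)\ \text{ for some }l\ne l'.$$
On each path, $c$ is uniformly continuous and the gaps $h_{l'l}-c_l+c_{l'}$ have a positive minimum. So a.s. $\sigma_r=T$ for large $r$.

On $[\sigma_r,\sigma_{r+1}]$ define
$$M(y)=\min_{l}\big(y^{il}+c_l(\sigma_r)\big),$$
and let $\ell$ be a minimizer. By the choice of $\sigma_{r+1}$, for every $y$,
$$y^{i\ell}<U^{i\ell}(t,y)\qquad\text{for }\sigma_r\le t<\sigma_{r+1}.\tag{1}$$
Also $|c_l(\sigma_r)-\hat h_{jl}(t)|\le\varepsilon'$ on the closed interval. So Lemma 7(c) gives
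$$\mu(t,y)=0\ \Longrightarrow\ |M(y)-y^{ij}|\le\varepsilon'\ \text{ and }\ \lambda^{ij}(t,y)\le\lambda^{i\ell}(t,y)+2\varepsilon'.\tag{2}$$

**Step 3: the limit $m\to\infty$.** Let $Y^n=\lim_mY^{n,m}$. Each $Y^{n,m,a}$ is a subsolution for $\psi+2nB$, with increasing part at least $m\int\mu^a(t,Y^{n,m})\,dt$. By (T3)(i), $Y^n$ is càdlàg with no downward jumps. By (T1) and Fatou's lemma, $\mu(t,Y^n_t)=0$ almost everywhere. By right-continuity and (A3), this holds for all $t$.

By (1) and (T4), $M(Y^{n,m})$ is a $(-\psi)$-supersolution on $[\sigma_r,\sigma_{r+1}]$. By (T3)(ii), so is $M(Y^n)$. Then (2) shows that the upward jumps of $Y^{n,ij}$ are at most $2\varepsilon'$. Letting $\varepsilon\to0$, we see that $Y^n$ is continuous. By Dini's theorem, the convergence in $m$ is uniform.

Apply Lemma 5 with the limit generator $f^a(t,Y^n_t,z)+n\lambda^a(t,Y^n_t)$. It shows that $Y^{n,a}$ is a subsolution on $[0,T]$ and a supersolution on $\{Y^{n,a}<U^a(\cdot,Y^n)\}$. By uniqueness of the semimartingale decomposition, its increasing part $K^{n,a}$ is constant on intervals where both properties hold. Use the intervals that start at a rational time and end when $U^a-Y^{n,a}$ has halved. This gives
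$$
\begin{gathered}
dY^{n,a}=-\big[f^a(t,Y^n,Z^{n,a})+n\lambda^a(t,Y^n)\big]dt+dK^{n,a}+Z^{n,a}dW,\\
\mu(t,Y^n_t)=0,\qquad\int_0^T\big(U^a(t,Y^n)-Y^{n,a}\big)dK^{n,a}=0 .
\end{gathered}\tag{3}
$$

**Step 4: the limit $n\to\infty$.** Let $\underline Y$ be the increasing limit of $Y^n$. Then $\mu(t,\underline Y_t)=0$.

By (1), (2), (3) and (T4), $M(Y^n)$ is a continuous $(-\psi)$-supersolution on $[\sigma_r,\sigma_{r+1}]$. Its increasing part is at least
$$n\int_{\sigma_r}^\cdot\lambda^{i\ell_t}(t,Y^n)\,dt\ \ge\ n\int_{\sigma_r}^\cdot\big(\lambda^{ij}(t,Y^n)-2\varepsilon'\big)^+dt.\tag{4}$$
By (T3)(i), $M(\underline Y)$ is càdlàg with no upward jumps. By (2), $\underline Y^{ij}$ is uniformly within $\varepsilon'$ of such a process on each of finitely many intervals covering $[0,T]$. Since $\varepsilon$ is arbitrary, $\underline Y$ is càdlàg with no upward jumps.

By (T1), (4) and Fatou's lemma, $\lambda^{ij}(t,\underline Y_t)\le2\varepsilon'$ almost everywhere. Letting $\varepsilon\to0$, and using right-continuity and (A3), we get $\underline Y_t\in Q_t$ for all $t$.

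Now use the symmetric version of Step 2, built from $\hat g$. It gives functions $M'(y)=\max_k(y^{kj}-c'_k(\sigma'_r))$ whose maximizing mode has $\lambda=0$. By (3) and (T4), $M'(Y^n)$ is a $\psi$-subsolution on $[\sigma'_r,\sigma'_{r+1}]$. By (T3)(ii), so is $M'(\underline Y)$. Since $\lambda(t,\underline Y_t)=0$, these processes approximate $\underline Y^{ij}$ uniformly as $\varepsilon\to0$. Hence $\underline Y$ has no downward jumps either.

So $\underline Y$ is continuous, and $Y^n\to\underline Y$ uniformly by Dini's theorem. For the generator $f^a(t,Y^n_t,z)$, (3) shows that $Y^{n,a}$ is a supersolution on $\{Y^{n,a}<U^a\}$ and a subsolution on $\{Y^{n,a}>L^a\}$. By Lemma 5, $\underline Y$ is a local solution.

**Step 5: minimality.** Let $Y'$ solve (R). Suppose $a$ maximizes $Y^n_t-Y'_t$ and a 2-edge $a\to b$ is tight for $Y'_t$. Then $b$ is also a maximizer, because $\mu(t,Y^n_t)=0$.

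By Lemma 7(a), following such edges leads to a maximizer with $Y'^a_t<U^a(t,Y'_t)$. Let $\iota_t$ be the first such maximizer in a fixed ordering of $\Gamma$; it is predictable. By Lemma 7(d), $\lambda^\iota(t,Y^n_t)=0$. Lemma 8(i) gives $Y^n\le Y'$, so $\underline Y\le Y'$.

**Step 6: general $f$.** For an $\mathbb R^\Gamma$-valued $X\in\mathcal H^2$, let $\Phi(X)$ be the local solution constructed above for the generators $f^a(t,X_t,z)$. Apply Lemmas 7(d) and 8(ii) to the doubly penalized equations, in both orders, and pass to the limit. This gives
$$E|\Phi(X)_t-\Phi(X')_t|^2\le C\int_t^TE|X_s-X'_s|^2ds .$$
So $\Phi$ is a contraction for the norm $(E\int_0^Te^{bt}|X_t|^2dt)^{1/2}$ when $b>C$. Its fixed point is a local solution. ∎

## 4. Pasting: proof of Theorem 1

By symmetry, we may assume that the player in (S2) or (S3) is player 1. We show that every local solution $Y$ solves (R).

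**Step 1: ordering the modes.** Let $E$ be a set of edges. Whenever $E$ contains both $ij\to kj$ and $ij\to il$, say that $ij$ *depends on* $kj$, $il$ and $kl$. When working under (S3), say instead that it depends only on $kj$. Call $E$ *orderly* if this relation has no cycle. Subsets of orderly sets are orderly.

*Claim: for $y\in Q_t$, the set of tight edges is orderly.*

By Lemma 7(b), if $ij\to kj$ and $ij\to il$ are tight, then so are $il\to kl$ and $kj\to kl$.

* Under (S1), a dependence cycle would give a closed walk of tight edges, and hence a tight cycle. This is excluded.
* Under (S2), two consecutive 1-edges cannot both be tight. The modes $kj$ and $kl$ are targets of tight 1-edges, so they depend on nothing. A dependence cycle would then consist of tight 2-edges, contradicting Lemma 7(a).
* Under (S3), a dependence cycle would consist of tight 1-edges, again contradicting Lemma 7(a).

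**Step 2: a local Mokobodzki condition.** Let $E$ be orderly. Suppose that, on $\{\sigma<\theta\}$, every edge outside $E$ has positive slack for $Y$ throughout $[\sigma,\theta]$. We show that each $Y^{ij}$ is a semimartingale on $[\sigma,\theta]$. By induction, we may assume this for the modes on which $ij$ depends.

Put $I'=\{k:(ij\to kj)\in E\}$ and $J'=\{l:(ij\to il)\in E\}$. If $I'$ is empty, $Y^{ij}$ is a subsolution on $[\sigma,\theta]$. If $J'$ is empty, it is a supersolution. Otherwise define
$$L'=\max_{k\in I'}(Y^{kj}-g_{ik}),\qquad U'=\min_{l\in J'}(Y^{il}+h_{jl}),$$
$$S=\max_{k\in I'}\min_{l\in J'}\big(Y^{kj}+Y^{il}-Y^{kl}\big).$$
Lemma 7(b) gives $L'\le S\le U'$. Under (S3), take $S=L'$ instead. In either case $S$ is a semimartingale on $[\sigma,\theta]$, by the induction hypothesis.

On this interval, $Y^{ij}$ touches $L'$ exactly when it touches $L^{ij}$, and likewise for $U'$ and $U^{ij}$. Lemma 6, with barriers $L',U'$, completes the induction.

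**Step 3: finitely many pieces suffice.** For $\delta>0$, let $E_\delta(t)$ be the set of edges with slack at most $2\delta$ at $(t,Y_t)$.

For almost every $\omega$ and all small enough $\delta$, the set $E_\delta(t)$ is orderly for every $t$. Otherwise there would be $\delta_n\to0$ and $t_n\to t$ with $E_{\delta_n}(t_n)$ equal to one fixed non-orderly set. All its edges would be tight at $(t,Y_t)$, contradicting Step 1.

Let $\sigma^\delta_0=0$. If $E_\delta(\sigma^\delta_r)$ is not orderly, put $\sigma^\delta_{r+1}=\sigma^\delta_r$. Otherwise put
$$\sigma^\delta_{r+1}=\inf\{t\ge\sigma^\delta_r:\text{ some edge outside }E_\delta(\sigma^\delta_r)\text{ has slack}\le\delta\}\wedge T.$$
Apply Step 2 separately for each of the finitely many values of $E_\delta(\sigma^\delta_r)$. It follows that $Y$ stopped at $\sigma^\delta_r$ is a semimartingale for all $r,\delta$.

Fix a path and a small enough $\delta$. Every step ending before $T$ requires some slack to move by at least $\delta$. By uniform continuity, $\sigma^\delta_r=T$ for large $r$. So the stopping times $\max_{p,r\le q}\sigma_r^{1/p}$ a.s. equal $T$ for large $q$, and $Y$ stopped at each of them is a semimartingale. Hence $Y$ is a semimartingale on $[0,T]$.

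Lemma 6, now on $[0,T]$ with $S=Y^a$, shows that $Y$ solves (R). Together with Proposition 9 and symmetry, this proves the existence statements of Theorem 1.

**Step 4: integrability.** Let $g$ be a semimartingale and let $(Y,Z,K^\pm)$ be any solution. For a simple path $\pi$ of 1-edges from $a$ to $b$, write its cost as $dg_\pi=dV^\pi+\zeta^\pi dW$, with $V^\pi$ of finite variation.

Let $P_\pi$ be the predictable set on which $\pi$ is tight and $Y^b>L^b(\cdot,Y)$. By Lemma 7(a), these finitely many sets cover $\{Y^a=L^a(\cdot,Y)\}$.

The process $R=Y^a-Y^b+g_\pi$ is nonnegative and vanishes on $P_\pi$. By (T4), $\int1_{P_\pi}dR$ is increasing. Since $dK^{b,+}$ does not charge $P_\pi$, on this set we have
$$Z^b=Z^a+\zeta^\pi\ \text{ a.e.},\qquad dK^{a,+}\le dK^{a,-}+\big(f^b(t,Y,Z^b)-f^a(t,Y,Z^a)\big)dt+dV^\pi.$$
Because $dK^{a,+}\perp dK^{a,-}$, it follows that
$$dK^{a,+}\le C\Big(F^0+|Y|+|Z^a|+\sum_\pi|\zeta^\pi|\Big)dt+\sum_\pi|dV^\pi|.\tag{5}$$

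Under the square-integrability hypothesis, (5) makes $Y^a+\sum_\pi\int_0^\cdot|dV^\pi|$ a subsolution for a Lipschitz generator. So $Z^a\in\mathcal H^2$ by (T1). Then $K^{a,+}_T\in L^2$ by (5), and $K^{a,-}_T\in L^2$ by the equation. ∎

## 5. Uniqueness: proofs of Theorem 2 and Corollary 4

**Lemma 10.** *Suppose there is no trap at time $t$, and let $y,y'\in Q_t$. Then some maximizer $a$ of $\Delta=y-y'$ satisfies $y^a>L^a(t,y)$ and $y'^a<U^a(t,y')$.*

*Proof.* Let $A$ be the set of maximizers and $\bar y=(y+y')/2\in Q_t$. An edge is tight for $\bar y$ exactly when it is tight for both $y$ and $y'$. In that case $\Delta$ has the same value at both endpoints. So no edge tight for $\bar y$ has exactly one endpoint in $A$.

Suppose the conclusion fails, and let $a\in A$. There are two possibilities.

* A 1-edge $a\to b$ is tight for $y$. Its slack for $y'$ is $\Delta^b-\Delta^a\le0$, so it is also tight for $y'$.
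* A 2-edge $a\to b$ is tight for $y'$. Its slack for $y$ is $\Delta^b-\Delta^a\le0$, so it is also tight for $y$.

Thus every $a\in A$ has an outgoing edge tight for $\bar y$. So $(\bar y,A)$ is a trap, a contradiction. ∎

**Proof of Theorem 2.** Let $Y,Y'$ be solutions. Let $\iota_t$ be the first maximizer of $Y_t-Y'_t$ satisfying the conclusion of Lemma 10. If there is none, take the first maximizer.

In case (a) there is always one, so
$$\sum_a1_{\{\iota=a\}}\big(dK^{a,+}+dK'^{a,-}\big)=0.\tag{6}$$
In case (b), the exceptional times form a Lebesgue-null set. By (5) and its symmetric version, all the reflection measures are absolutely continuous. So (6) again holds.

Thus Lemma 8(ii) applies, with $\gamma\le\kappa|Y-Y'|$. Applying it also with $Y,Y'$ exchanged gives
$$E|Y_t-Y'_t|^2\le C\int_t^TE|Y_s-Y'_s|^2ds.$$
By Gronwall's lemma, $Y=Y'$.

Conversely, let the costs be constant and let $(y,A)$ be a trap. Let $A_1$ be the set of modes in $A$ with a tight outgoing 1-edge. Every mode in $A_2=A\setminus A_1$ has a tight outgoing 2-edge. Take $\xi=y$ and $f=1_{A_2}-1_{A_1}$. For $|c|\le1$ put
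$$Y_t=y+c(T-t)1_A,\qquad Z=0,\qquad K^+_t=(1+c)t\,1_{A_1},\qquad K^-_t=(1-c)t\,1_{A_2}.$$
These processes satisfy the differential equation in (R). The only slacks that vary with time belong to edges with exactly one endpoint in $A$, and those slacks are positive at $y$. So for all small $|c|$, we have $Y_t\in Q_t$ and all edges tight for $y$ remain tight. Each such $c$ gives a solution, and these solutions differ at time $0$. ∎

**Example (non-uniqueness under the hypotheses of [HT]).** Take $I=J=\{1,2\}$, all switching costs equal to $1$, and $\xi^{ij}=1_{\{i=j\}}$. Let $f^{ij}=1$ if $i=j$, and $f^{ij}=-1$ otherwise. Then $Y^{ij}_t=1_{\{i=j\}}+c(T-t)$ is a solution for every $c\in[-1,1]$.

**Example (a free loop but no trap).** Take $I=J=\{1,2,3\}$ and $g_{ik}=3$ for $i\neq k$. Let $h$ be symmetric, with $h_{12}=1$ and $h_{13}=h_{23}=4$. Each player pays $9$ on the cycle
$$11\to21\to22\to32\to33\to13\to11,$$
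so (NFL) fails.

By the strict triangle inequalities, a tight cycle would alternate between the players. Since their totals agree, it would contain a 2-edge of cost $1$ between two 1-edges. Along these three edges $y$ would rise by $3-1+3=5$. But $y\in Q_t$ bounds this rise by $3+1=4$. So there is no tight cycle, and uniqueness holds for all data.

**Proof of Corollary 4.** We use the following result of [DHM], recalled in [DHMZ, Section 2]. For data driven by the diffusion started at $(t,x)$, the scheme (3) and its symmetric version have unique square-integrable solutions. The limits of their time-$t$ values are the two viscosity solutions at $(t,x)$.

By Section 3 and (T1), those limits are $\underline Y_t$ and $\overline Y_t$. Condition (NFL) implies (S1) and excludes traps. So the limits agree, by Theorems 1 and 2. ∎

## 6. The game: proof of Theorem 3

By symmetry, it suffices to prove
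$$\underline Y_0^{ij}\ \le\ \sup_{\alpha\ \mathrm{grid}}\inf_v\Pi(\alpha(v),v)\ \le\ \inf_\beta\sup_u\Pi(u,\beta(u))\ \le\ \underline Y^{ij}_0.\tag{7}$$
The remaining assertions then follow from Theorem 2 and its proof.

If $Y$ has dynamics $(f,V)$, consider $X_t=Y_t^{a_t}-G_t+H_t$. Between switches,
$$dX=-\varphi^{u,v}(t,X,Z^{a_t})\,dt-dV^{a_t}+Z^{a_t}dW.$$
A switch along a 1-edge changes $X$ by minus the slack of that edge. A switch along a 2-edge changes it by plus the slack. For simultaneous switches we count player 1's first. The process $X$ is left-continuous, and we apply (T1) and (T2) to right-continuous versions. The jump at time $0$ has the required sign in each use.

**The last inequality in (7).** Take $Y=\underline Y$. Given $u$, player 2 acts at time $0$, whenever $u$ switches, and whenever the current mode reaches its upper barrier before $T$. At such a time $t$, starting from $(u_{t+},v_t)$, he follows tight 2-edges, by a fixed rule, to a mode with $Y^a<U^a$. This terminates by Lemma 7(a). By the triangle inequality, the resulting single switch, if any, is along a tight edge.

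Each action time is strictly later than the previous one. If they accumulated, then after the last switch of $u$ before the limit time, the 2-edges used infinitely often would contain a cycle. That cycle would be tight at the limit time, contradicting Lemma 7(a). This defines $v=\beta(u)$ pathwise and nonanticipatively, with finitely many switches.

Along this play, $dK^{a_t,-}=0$ and $X$ has no upward jumps. The process $X-H=Y^{a_\cdot}-G$ has square-integrable supremum. It is a supersolution for the generator $f^{a_t}(t,Y^{a_t}_t,z)$, with increasing part at least $H$. By (T1), $H_T\in L^2$, so $v$ is a control. Then $X$ is a $\varphi^{u,v}$-supersolution, and (T2) gives $\Pi(u,\beta(u))\le X_0=\underline Y^{ij}_0$.

**The middle inequality.** Let $\alpha$ be a grid strategy and $\beta$ any strategy. Put $u^0\equiv i$ and $u^{r+1}=\alpha(\beta(u^r))$. By induction, $u^r=u^{r+1}$ on $[0,t_r]$. So $u=u^N$ and $v=\beta(u)$ satisfy $u=\alpha(v)$. Therefore
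$$\inf_{v'}\Pi(\alpha(v'),v')\le\Pi(u,v)\le\sup_{u'}\Pi(u',\beta(u')).$$

**The first inequality.** Fix $n$, take $Y=Y^n$ from (3), and write $\lambda^a_t=\lambda^a(t,Y^n_t)$. Use a uniform grid of mesh $\delta\le1/n$. At $t_r$, if $\lambda_{t_r}^{a_{t_r}}>0$, player 1 switches to a mode attaining the maximum in $L^{a_{t_r}}(t_r,Y^n_{t_r})$. Otherwise she stays. Call this grid strategy $\alpha$. Its action at $t_r$ raises $X$ by exactly $\lambda^{a_{t_r}}_{t_r}$.

Let $v$ be any control. Let $\varsigma_s\ge0$ be the slack of its switch at time $s$, and $0$ if there is none. Then
$$dX=-\varphi^{u,v}(t,X,Z^{n,a_t})\,dt+dK^{n,a_t}+d\Lambda+Z^{n,a_t}dW,$$
where
$$\Lambda_t=\sum_{t_r<t}\lambda^{a_{t_r}}_{t_r}+\sum_{s<t}\varsigma_s-n\int_0^t\lambda_s^{a_s}ds .$$
We show that $\Lambda$ is nearly increasing, uniformly in $v$.

Let $w=\max_a\sup_{|s-t|\le\delta}|\lambda^a_s-\lambda^a_t|$. We claim that, for $t\in(t_r,t_{r+1}]$,
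$$\lambda_t^{a_t}\le\lambda_{t_{r+1}}^{a_{t_{r+1}}}+\sum_{t\le s<t_{r+1}}\varsigma_s+|J|\,w.\tag{8}$$
Indeed, $u$ is constant on this interval. Let $s$ be the last time in $[t,t_{r+1}]$ with $v_s=v_t$. Then $\lambda_t^{a_t}\le\lambda_s^{a_s}+w$. If $s<t_{r+1}$, Lemma 7(c) with $\hat h=h$ gives $\lambda_s^{a_s}\le\lambda_s^{a_{s+}}+\varsigma_s$. Repeat the argument with $v_{s+}$ in place of $v_t$. No element of $J$ recurs, so there are at most $|J|$ rounds. This proves (8).

Integrate (8), using $n\delta\le1$. The penalty $n\int\lambda^{a_s}_sds$ on a grid interval is then bounded by the slacks inside that interval, plus the gain at its right endpoint, plus $n\delta|J|w$. Any interval $[s,t)$ is a union of grid intervals whose right endpoints lie in $[s,t)$ and a remainder of length at most $2\delta$. Hence
$$\Lambda_s-\Lambda_t\le\eta_\delta:=nT|J|\,w+2n\delta\max_a\sup_{\rho\le T}\lambda^a_\rho\qquad(s\le t).$$
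The variable $\eta_\delta$ does not depend on $v$. It tends to $0$ in $L^2$ as $\delta\to0$, by dominated convergence.

Put $e_t=\sup_{s\le t}\Lambda_s-\Lambda_t\in[0,\eta_\delta]$. Since $\Lambda+e$ is increasing, $X+e$ is a subsolution for the generator $\varphi^{u,v}(t,x-e_t,z)$. Its terminal value is $X_T+e_T$. By (T2),
$$Y^{n,ij}_0\le\Pi(\alpha(v),v)+C\|\eta_\delta\|_{L^2},$$
with $C$ independent of $v$. Take the infimum over $v$, then let $\delta\to0$, and finally let $n\to\infty$. This proves (7). ∎

**Remark.** Strategies are needed even under (NFL). Take $I=J=\{1,2\}$, $f$ as in the first example, $\xi=0$, costs $g=1$ and $h=2$, and initial mode $(1,1)$. Choosing $u=v$ gives $\inf_v\sup_u\Pi\ge T$. Averaging over the two controls $v$ that are constant on $(0,T]$ gives $\sup_u\inf_v\Pi\le1$. So for $T>1$ the control-against-control game has no value. In particular, Theorem 3.1(i) in the arXiv version of [HMM], which concerns that game, cannot hold as stated. We have not used it.
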